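# Soundness of the Yoshida–Honda–Berger logic for local state: a correction and a short proof

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Yoshida, Honda and Berger [1] give a Hoare logic for call-by-value higher-order functions with local references. Their main theorem is soundness [1, Theorem 4.3]: every triple derivable by the nineteen rules of their Figure 1 is valid.

**Previous work.** The only proof I know is that of [1]. It uses an eight-part substitution and thinning lemma (Lemma B.1), a freshness lemma, a thinness proposition and a rule-by-rule calculation. For the remaining steps it refers to the logic for aliasing [2], which extends [3]. Eliott and Berger [4] later developed a related logic for fresh names, without a store.

**The theorem is false as printed.** Here is an instance of the variable axiom:

{¬νy. f ≠ f} f :ᵤ {¬νy. u ≠ f}.

Its precondition always holds. Start with f = λ().0. The final model is contextually equivalent to one in which u is λ(). if !l then 1 else 0, where l is a hidden cell containing false. The hiding quantifier ν is interpreted up to contextual equivalence, so it may reveal l. Then u ≠ f, and the postcondition fails.

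The printed statement therefore has no proof. I prove a corrected statement instead.

**What is new.**

1. A short, self-contained soundness proof (Theorem 1) for the full programming and assertion languages, with the semantics of [1]. Eleven rules are kept as printed and eight are repaired.
2. A counterexample to the printed form of each of those eight rules (Theorem 2). Thus a rule is changed only if it is unsound.
3. Syntactic conditions under which the repairs impose no restriction (Proposition 3).

The simplification is that packing variables into a single value is an isomorphism of models. This observation, a short lemma on existential quantification and one sequencing identity replace the auxiliary results listed above. The whole proof is Section 4. It uses no result from [1] or [2], and nothing from Sections 5 and 6.

I do not treat the axioms or the completeness claims of [1]. The example above also refutes the variant for located judgements [1, Theorem 4.4], which I do not repair.

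**Borrowed ideas.** The sequencing identity is the composition law of dynamic logic and evaluation logic [5, 6]. Binding a term instead of substituting it under a modality is standard in first-order modal logic [7]. Side conditions requiring invariance under model extension appear in [4].

## 2. Definitions

### Programs and models

The language is left-to-right call-by-value PCF with products, sums, recursive types, and the constructs ref M, !M and M := N. The base types are Unit, Bool and Nat. References can be compared for equality, as in [1, Remark 3.4].

A *model* K = (ν l̃)(ξ, σ) consists of a well-typed environment ξ of closed values, a store σ, and a set l̃ of bound, or *hidden*, locations. The other locations are *public*. A model also assigns closed types to type variables, and we suppress this assignment. Programs and formulae over K may mention its variables and public locations.

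- K[x:N] is the model obtained by running Nξ in σ, binding the result to the fresh variable x, and hiding the newly allocated cells. It is undefined if N diverges.
- K/x is K with the variable x deleted.
- (νl)K is K with the public location l hidden.
- K + [l↦V] is K with a fresh public cell l containing Vξ.

Models of the same type are *equivalent*, K ≈ K′, if the same programs terminate in both. A program L is *functional* if K[y:L]/y ≈ K whenever K[y:L] is defined. We write K ⇝ K′ if K′ = K[x₁:N₁]…[xₙ:Nₙ] for some n ≥ 0.

Three facts follow directly.

**(E1)** Running a program, deleting a variable and hiding a location preserve ≈. Indeed, a test T of K[x:N] is the test `let x = N in T` of K, and the other two operations only remove tests.

**(E2)** For every evaluation context E and fresh m,

K[u:E[N]] = K[m:N][u:E[m]]/m,

and either side is defined if the other is. Both sides first run N and then run E on the result.

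**(E3)** Programs that leave the store unchanged are functional. So is ref V, whose cell is garbage once its name is deleted. Functional programs are closed under `let`, by (E1) and (E2).

### Assertions

Terms e are built from variables and constants by first-order operations, pairing, projection, injection and dereference. They have their evident values. Boolean connectives are classical, and type quantifiers range over closed types. The other clauses are as follows [1, Definition 3.11].

| Formula | Holds in K when |
|---|---|
| e = e′ | K[z:e] ≈ K[z:e′] |
| e•e′ = z{C} | K[z:ee′] is defined and satisfies C |
| □C | K′ ⊨ C whenever K ⇝ K′ |
| ∀x.C | K[x:L] ⊨ C for every functional L that terminates in K |
| [!e]C | K[z:(e := L)]/z ⊨ C for every such L |
| νx.C | J[x:l] ⊨ C for some *witness* J with (νl)J ≈ K |
| e ↪ e′ | in every J ≈ K, the location e′ is reachable from the value of e |

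A location is *reachable* from a value if it occurs in that value or in the content of a reachable cell. The duals ∃, ◇, ⟨!e⟩ and ν̄ are defined by negation, and e′ # e means ¬(e ↪ e′). The formula {C} e•e′ = z{C′} means C ⊃ e•e′ = z{C′}.

A located evaluation formula of [1] is an evaluation formula together with a comparison of two runs under ≈. In the inductions below, that comparison is handled exactly like equality.

A formula C is

- *stateless* if C ⊃ □C is valid;
- *thin in y*, for y not free in C, if K ⊨ C implies K/y ⊨ C;
- *stable* if K ⊨ C implies K[y:V] ⊨ C for every value V;
- *allocation-stable* if it is stable and K ⊨ C implies K + [l↦V] ⊨ C for every value V.

The first two notions are from [1]. The triple {C} M :ᵤ {C′} is *valid* if K ⊨ C implies that K[u:M] is defined and satisfies C′.

### Conventions

The following fixes details that [1] leaves implicit.

- Each judgement has a typing context. A premise has the context of the conclusion, extended by the variables that the rule binds or substitutes for. Such variables, and intermediate result names, are renamed apart.
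- Validity, functionality and the four properties above quantify over all models containing the relevant context. Extra variables and locations are allowed.
- The update in the clause for [!e] is ordinary assignment.

## 3. The rules

Write C[e/x] for textual substitution. Define *explicit substitution*, within the assertion language, by

C⟨e/x⟩ := ∃x.(x = e ∧ C),

first renaming x in C if it occurs in e. Rules that differ from [1] are marked †.

### Rules with operands

Each rule in the next table concludes {C} P :ᵤ {C′}.

- With one operand, the premise is {C} M :ₘ {Q}.
- With two operands, the premises are {C} M :ₘ {C₀} and {C₀} N :ₙ {Q}.
- With no operand, there is no premise and C is Q.

| Rule | P | Q | Side condition |
|---|---|---|---|
| Const | c | C′[c/u] | |
| In | injᵢ M | C′[injᵢ m/u] | |
| Pair | ⟨M,N⟩ | C′[⟨m,n⟩/u] | |
| Add | M+N | C′[m+n/u] | |
| Proj† | π₁M | C′[π₁m/u] | C′ thin in a variable of the discarded type |
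| Var† | x | C′⟨x/u⟩ | |
| Deref† | !M | C′⟨!m/u⟩ | C′ thin in m |
| App | MN | m•n = u{C′} | C′ thin in m, n |
| Assign | M := N | ∀k.(k = n ⊃ [!m] (!m = k ⊃ C′)) | C′ thin in m, n |

In Assign, u is not free in C′, and the postcondition is u = () ∧ C′.

### Other rules

Here A and B are stateless, and i and ĩ are auxiliary variables, which do not occur in the program.

- **If, Case.** From {C} M :ₘ {C₀} and {C₀[pⱼ/m]} Mⱼ :ᵤ {C′} for j = 1, 2, infer {C} P :ᵤ {C′}, where P branches on M. For If, the pⱼ are true and false. For Case, pⱼ = injⱼ xⱼ and C′ is thin in m.
- **Abs.** From {A ∧ C} M :ₘ {C′}, with x and ĩ not free in A, infer {A} λx.M :ᵤ {□∀xĩ. {C} u•x = m{C′}}.
- **Rec-Ren†.** From {A} λx.M :ᵤ {B}, with f not free in A, infer {A} μf.λx.M :ᵤ {B⟨u/f⟩}.
- **Ref†.** From {C} M :ₘ {C′}, with C′ allocation-stable, infer {C} ref M :ᵤ {νx.(C′⟨!u/m⟩ ∧ u # e ∧ u = x)}. Here x is fresh, and e is any term in which u occurs only under a dereference.
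- **Conseq.** Strengthen the precondition and weaken the postcondition by valid implications.
- **Aux∀.** From {C} M :ᵤ {C′}, with i of base type and not free in C, infer {C} M :ᵤ {∀i.C′}.
- **Aux∀V†.** The same inference for i of any type, provided M is a value and C ⊃ ∀i.C is valid.
- **Subs†.** From {C} M :ᵤ {C′} infer {C⟨e/i⟩} M :ᵤ {C′⟨e/i⟩}, provided e contains neither u nor a dereference.
- **Cons-Eval†.** For fresh x, let S(C,C′) be □∀X̃∀ĩ. {C} x•() = u{C′}. From {C₀} M :ᵤ {C₀′} and the validity of S(C₀,C₀′) ⊃ S(C,C′), infer {C} M :ᵤ {C′}, provided C and ¬C′ are stable.

The printed rules have [e/x] wherever these have ⟨e/x⟩. They also lack thinness in Proj, allocation-stability in Ref, the implication in Aux∀V, the ban on dereferences in Subs, and stability in Cons-Eval.

The printed Ref has an auxiliary variable in place of e, to be instantiated by Subs. The form above includes those instantiations.

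**Theorem 1 (Soundness).** Every triple derivable by these rules is valid.

## 4. Proof of Theorem 1

A *pattern* p is built from constants and distinct variables x̃ by pairing and injection. For a model K containing x̃ but not u, define its *packing*

K^{u:p} := K[u:p]/x̃.

**Lemma A.**

1. Equivalent models satisfy the same formulae.
2. If no variable of p is free in C, then K ⊨ C[p/u] if and only if K^{u:p} ⊨ C.

*Proof.* (1) Use induction on the formula. The clauses for ν and ↪ depend only on the equivalence class of the model. The other clauses respect it by (E1).

(2) Packing is a bijection onto the models in which u matches p. Its inverse extracts x̃ from u by projections and case analysis, diverging on a mismatch. Programs translate in one direction by prefixing `let u = p`, and in the other by prefixing this extraction.

Both translations preserve functionality, by (E3). Corresponding programs take corresponding models to corresponding models. Hence packing preserves and reflects ≈. A program can test whether u matches p, so every model equivalent to a packed model is itself packed.

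Finally, packing commutes with hiding and leaves the store unchanged. A term e has the same value after packing as e[p/u] had before. Packing therefore matches all the data used in each satisfaction clause, and the claim follows by induction on C. ∎

Taking p to be a constant shows that an unused variable of base type can be added or deleted freely.

**Lemma B.** For x fresh for K, we have K ⊨ C⟨e/x⟩ if and only if K[x:e] ⊨ C.

*Proof.* For "if", use e as the functional program. Conversely, let J = K[x:L] satisfy x = e ∧ C, with L functional. Delete x from both sides of J[z:x] ≈ J[z:e]. The left side becomes J with x renamed to z. The right side becomes (J/x)[z:e] ≈ K[z:e]. Thus J ≈ K[x:e], and Lemma A(1) applies. ∎

We now show that each rule preserves validity. Let K satisfy the precondition of the conclusion, and write R = K[u:P], where P is its program. We must show that R is defined and satisfies the postcondition.

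### Rules with operands

Let K₁ be K, K[m:M] or K[m:M][n:N], according to the number of operands. By the premises, K₁ is defined and satisfies Q. By (E2), R is obtained from K₁ by performing the final operation on the operand names and then deleting those names.

**Const, In, Pair.** R is a packing of K₁. Apply Lemma A(2).

**Add.** Write K₁ = J[m:a][n:b] and R = J[u:c], where c is the numeral for a+b. Lemma A(2) gives J ⊨ C′[a+b/u]. Terms matter only through their values, so J ⊨ C′[c/u]. Apply Lemma A(2) again.

**Proj.** Write K₁ = J^{m:⟨u,w⟩}. Lemma A(2) gives J ⊨ C′[π₁⟨u,w⟩/u], that is, J ⊨ C′. Thinness gives C′ in R = J/w.

**Var, Deref, App.** By Lemma B, or by the clause for evaluation formulae, Q says that the final operation terminates and establishes C′. Delete the operand names, if any, by thinness.

**Assign.** In Q, choose n both for k and for the new content of m. Then C′ holds after running m := n in K₁[k:n]. Delete k, n and m by thinness, noting that k has the type of n. Add u = () by Lemma A(2).

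### Other rules

**If, Case.** For one j we have K[m:M] = J^{m:pⱼ}. By Lemma A(2), J ⊨ C₀[pⱼ/m], so J[u:Mⱼ] ⊨ C′. For If, this model is R. For Case, pack xⱼ back into m and delete m by thinness.

**Abs.** Let J be any model reached from R through □∀xĩ. Then K ⇝ J, so J ⊨ A. If also J ⊨ C, the premise gives C′ in J[m:M], which equals J[m:ux].

**Rec-Ren.** Put F = μf.λx.M. Since A is stateless, the premise gives K[f:F][u:λx.M] ⊨ B. The values of f and u reduce in one step to the same term on every argument. Hence configurations that differ only by replacing one of these values with the other reduce in lockstep. The model is therefore equivalent to R[f:u]. Apply Lemmas A(1) and B.

**Ref.** Put J = (K[m:M] + [l↦m])[u:l]. Then R = (νl)(J/m), and we take J/m as the witness for νx. All three conjuncts hold in (J/m)[x:l]:

- By Lemma B, C′⟨!u/m⟩ says that J[x:l] ⊨ C′. This follows from the premise and allocation-stability.
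- The location l occurs neither in the content of any cell nor in the value of e, so u # e.
- Both u and x denote l.

**Conseq.** This is immediate.

**Aux∀.** For each constant c of the type of i, Lemma A(2) gives K[i:c] ⊨ C. So R is defined and R[i:c] ⊨ C′. If a functional L returns c in R, then R[i:L] = (R[i:L]/i)[i:c] ≈ R[i:c]. Apply Lemma A(1).

**Aux∀V.** Let the value be V, and let L be functional and terminate in R. Then L′ = (let u = V in L) is functional, so K[i:L′] ⊨ C by the side condition. The premise gives C′ in K[i:L′][u:V] = R[i:L].

**Subs.** The value of e does not depend on the store, so K[i:e][u:M] = R[i:e]. Apply Lemma B before and after the premise.

**Cons-Eval.** Rename ĩ to fresh j̃ in K, and bind x to λ().M. In every evolution of this model, running x() is running M. The premise therefore gives S(C₀,C₀′), and hence S(C,C′).

Instantiate X̃ as in K, and instantiate ĩ by j̃. This shows that K[j̃:ĩ][x:λ().M] satisfies {C} x•() = u{C′}. It satisfies C by stability, so R[j̃:ĩ][x:λ().M] ⊨ C′. Since ¬C′ is stable, R ⊨ C′.

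Induction on derivations completes the proof. ∎

## 5. Every changed rule was unsound

**Theorem 2.** Each rule marked † fails to preserve validity in its printed form.

*Proof.* We use two formulae. For terms a and b of type Unit ⇒ Nat, put

H(a,b) := νy^{Ref Bool}. a ≠ b.

Clearly H(a,a) is unsatisfiable. In contrast, H(u,f) is valid for distinct variables u and f. To see this, add a fresh hidden cell l containing false, and replace their values U and F by

λ(). if !l then 1 else U()  and  λ(). if !l then 0 else F().

Nothing can write to l, so the new model is equivalent to the old one. Once l is revealed, a test can set it to true and distinguish u from f. Modifying the content of a cell r in the same way shows that H(u,!r) is valid.

The second formula is closed and contains no ν:

D := ∃g^{Unit⇒Nat}. ◇∃z^{Ref Nat}. g ↪ z.

**(a) D holds in every model with a variable r : Ref Nat.** Take g = λ().!r and z = r. In every equivalent model, g() returns the number just written to z. Evaluation depends only on reachable cells, so z is reachable from g.

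**(b) νy^{Ref Bool}.D holds in every model with a variable x : Unit ⇒ Ref Nat.** Add fresh hidden cells l ↦ false and l′ ↦ 0. Replace the value W of x by λ(). if !l then l′ else W(). This preserves ≈. Reveal l as y, and take g = λ().(y := true; !(x())). The evolution (y := true; x()) returns l′, which we take for z. Conclude as in (a).

**(c) D fails if every variable and public location has base type or type Ref Bool.** Let G be the value chosen for g. Call a non-Boolean cell *inner* if it exists when G is returned, or is allocated during a later call of G. The following is invariant:

- G and the inner cells mention only inner and Boolean cells.
- Outside calls of G, later programs, their results and their own cells mention inner cells only within copies of G.

The invariant is preserved because a call of G receives () and returns a numeral, and Boolean cells carry only Booleans. Thus z is not inner, and is not reachable from G.

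Each row of the following table is an instance of a printed rule.

| Rule | Valid premise | Invalid conclusion |
|---|---|---|
| Var | none | {¬H(f,f)} f :ᵤ {¬H(u,f)} |
| Deref | {true} r :ₘ {¬H(!m,!r)} | {true} !r :ᵤ {¬H(u,!r)} |
| Rec-Ren | {true} λx.0 :ᵤ {H(u,f)} | {true} μf.λx.0 :ᵤ {H(u,u)} |
| Subs | {i = 0} r := 1 {i = 0} | {!r = 0} r := 1 {!r = 0} |
| Proj | {true} ⟨0, ref 0⟩ :ₘ {D} | {true} π₁⟨0, ref 0⟩ :ᵤ {D} |
| Ref | {¬D} 0 :ₘ {¬D} | {¬D} ref 0 :ᵤ {νx.(¬D ∧ u # i ∧ u = x)} |
| Aux∀V | {¬D} 0 :ᵤ {¬D} | {¬D} 0 :ᵤ {∀i^{Ref Nat}.¬D} |
| Cons-Eval | {false} ref 0 :ᵤ {false} | {¬νy^{Ref Bool}.D} ref 0 :ᵤ {false} |

In Deref, m and r denote the same location in every equivalent model, so the premise is valid. The final postcondition is unsatisfiable, hence thin. In Rec-Ren, H(u,f) is valid, hence stateless.

The premise of Proj follows from (a) and Lemma A(2). In Cons-Eval, the required implication is valid because (b) makes its consequent vacuously true.

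By (a) and (c), the last four conclusions fail in the empty model, extended by i = 0 in the case of Ref. ∎

These formulae also refute two auxiliary claims of [1]. H refutes substitutivity of equality (Lemma 5.2(2)), and D refutes invariance under disjoint extension (Lemma 5.1(4)).

## 6. When the repairs impose no restriction

Stateless formulae are stable and satisfy the side condition of Aux∀V. If C′ is thin in every variable, then ¬C′ is stable. The following proposition gives further criteria. We regard ν̄ as ¬ν¬.

**Proposition 3.**

1. Let C be a Boolean combination of atoms (= and ↪) and of stateless formulae that omit x and are thin in x. Then C⟨e/x⟩ is equivalent to C[e/x] for every term e.
2. If ν occurs only positively in C, then C is stable, and C[e/x] implies C⟨e/x⟩ for every dereference-free e. If C is ν-free, these two substitutions are equivalent.
3. Every formula built from literals and ν-free formulae □C by ∧, ∨, ∃, ν and evaluation formulae is allocation-stable.

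In particular, on ν-free formulae, Var, Rec-Ren, Cons-Eval and dereference-free Subs are sound exactly as printed.

*Proof.* **(1)** By Lemma B we must compare K[x:e] ⊨ C with K ⊨ C[e/x]. The Boolean cases and the stateless thin formulae are immediate. Write a′ for a[e/x]. For equality, use

K[x:e][z:a] = K[z:a′][x:e]

and the fact that J[x:e] ≈ J′[x:e] if and only if J ≈ J′.

Now consider b # a. If b′ is unreachable from a′ in J ≈ K, then b is unreachable from a in J[x:e].

Conversely, let b be unreachable from a in J ≈ K[x:e], and let S be the set of locations reachable from a. By Lemma A(1), J satisfies a = a′ and b = b′. So b and b′ denote the same location. The values of a and a′ differ only in their function components, and corresponding components are equal in the sense of the logic.

Each function component of a′ is read from a position in the environment or the store. Overwrite these positions, one at a time, with the corresponding components of a. Replacing a value by an equal one preserves ≈, by (E1). Every value written mentions only locations in S. In the resulting model J′, the set S is therefore still closed under reachability, and it contains all locations in the value of a′. Thus b′ is unreachable from a′ in J′/x ≈ K.

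**(2)** Let P be a dereference-free term. If x is not free in C, also allow P to be any value. We prove by induction that

K ⊨ C[P/x] implies K[x:P] ⊨ C

when ν occurs only positively, and that the converse holds when it occurs only negatively. Negation exchanges the two claims.

Atoms are handled as in (1). If x does not occur, no overwriting is needed.

The value of P does not depend on the store, so

K[x:P][y:N] = K[y:(let x = P in N)][x:P].

By (E3), the models inspected from K[x:P] by □, ∀, [!e] and evaluation are exactly the models J[x:P], with J inspected from K by the corresponding clause. These cases follow by induction. Finally, a ν-witness J for K gives the ν-witness J[x:P] for K[x:P].

**(3)** Stability follows from (2). Write K⁺ = K + [l↦V]. This operation commutes with running programs over K and with hiding other locations. Also, K ≈ J if and only if K⁺ ≈ J⁺, since a test can allocate the cell itself or ignore it.

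These facts handle =, ≠, # and all the inductive cases. For ↪, hiding l turns any model equivalent to K⁺ into one equivalent to K, without changing reachability.

It remains to treat a ν-free □C. If it holds in K, it holds in the evolution K[y:ref V] = (νl)(K⁺[y:l]). The map J ↦ (νl)(J[y:l]) is a bijection from models with public l to models in which y names a hidden cell. The latter class is closed under ≈, because a test can compare y with each public location.

Translate programs by exchanging l and y. When replacing l by y, make the program diverge if y equals another location mentioned in it. The translations then preserve functionality. The proof of Lemma A(2) now applies to every clause except ν, and gives K⁺ ⊨ □C. ∎
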